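\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{known}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{note}{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Lap}{\bigtriangleup}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Deviations for Zeroes of Stationary GAFs]{The Speed of Concentration for Zeroes of Stationary Gaussian Analytic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

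\begin{document}

\begin{abstract}
The zeroes of a stationary Gaussian analytic function in a strip have a
deterministic horizontal density exactly when the spectral measure has no
atoms. We prove a two-sided quantitative form of this theorem, valid for every
non-degenerate spectral measure, with or without symmetry around the real
axis. In a rectangle of length $T$, the exponential cost of a deviation from
the mean density is the reciprocal of the largest (weighted) spectral mass of
an interval of length $1/T$. This gives a necessary and sufficient condition
for exponential concentration. Real zeroes obey the same law, except that one
frequency is exempt. In particular, a conjecture of Feldheim, Feldheim and
Priya holds for spectral densities with an exponentially decaying majorant,
and we show that it fails in its stated generality.
\end{abstract}

\maketitle

\section{Introduction}

Wiener \cite[Chapter X]{PW} found a law of large numbers for the zeroes of a
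stationary Gaussian analytic function in a long horizontal rectangle. Its
general form is due to Feldheim \cite[Theorem 1]{F1}: the zeroes always have a
horizontal limiting measure, and, degenerate cases aside, this measure is
deterministic precisely when the spectral measure has no atoms. The proof is
ergodic-theoretic and gives no rate.

Here we estimate, from above and from below, the probability that this law
fails in a rectangle of length $T$. The answer is governed by the
concentration function of the spectral measure at scale $1/T$. Feldheim's
dichotomy records whether this function tends to zero. At the other extreme
we obtain a characterization of exponential concentration.

The variance of the number of zeroes was studied in \cite{F2} for complex
zeroes and in \cite{ABF} for real ones. Exponential bounds were known in
particular situations. Basu, Dembo, Feldheim and Zeitouni \cite{BDFZ} proved
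exponential concentration of real zeroes when the spectrum is compact and the
covariance is integrable, and under a similar integrability condition for
unbounded spectrum. Feldheim, Feldheim and Priya \cite{FFP} found the
transition from exponential to Gaussian tails for compact spectrum, and
conjectured that integrability of the covariance may be replaced by
boundedness of the spectral density. We settle this conjecture in
Section~\ref{sec real}. For one determinantal model, a full large deviation
principle was recently obtained by Ai, Fang and Hou \cite{AFH}.

Our proofs borrow several ideas. As in \cite{BDFZ}, upper bounds are reduced to
exponential moments of integrals of $\log|f|$. We estimate these by a Gaussian
decoupling inequality \cite{CDP,KLS}, which requires no decay of correlations.
The spectral mass of short intervals was used by Tsirelson \cite{Ts} to
control more regular functionals of a Gaussian process. Lower bounds are
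obtained by planting an approximate pure wave, as in \cite{FFP}. Unlike there,
we do not force the wave to dominate the function everywhere, and this is what
makes the two bounds match. The use of functions with one-sided spectrum and
of the Phragm\'en--Lindel\"of principle to count real zeroes follows
\cite{EN,FFP}.

\subsection{Stationary Gaussian analytic functions}
Let $0<\Delta\le\infty$, and let $\rho\neq0$ be a positive measure on $\R$ with
$\int e^{4\pi\Delta_1|\lm|}d\rho(\lm)<\infty$ for all $\Delta_1<\Delta$. We
consider centered Gaussian random analytic functions in
$D_\Delta=\{|\im z|<\Delta\}$ such that
\[
\E f(z)\overline{f(w)}=\int e^{2\pi i(z-\bar w)\lm}\,d\rho(\lm).
\]
Write $z=x+iy$ and $F^*(z)=\overline{F(\bar z)}$. In the terminology of
\cite{F1}, $f$ is a \emph{stationary GAF} if $\E f(z)f(w)\equiv0$, and a
\emph{stationary symmetric GAF} if $f^*=f$; in the latter case $\rho$ is even.
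The measure $\rho$ is the \emph{spectral measure}. Every real stationary
Gaussian process whose spectral measure has an exponential moment extends to a
symmetric GAF in some strip. We call $f$ \emph{degenerate} if $\rho$ is carried
by one point (GAF), or by a set $\{\pm q\}$ with $q\ge0$ (symmetric GAF).

\subsection{The mean measure}
Let $n_f$ be the zero-counting measure of $f$. For $Y\subset(-\Delta,\Delta)$
put
\[
\nu_{f,T}(Y)=\frac1T\,n_f([0,T)\times Y),\qquad \bar\nu(Y)=\E\,\nu_{f,T}(Y).
\]
The measure $\bar\nu$ does not depend on $T$. It is given, whether or not
$\rho$ has atoms, by the Edelman--Kostlan formula and its symmetric analogue
\cite[Theorems 2 and 3]{F1}. Set
\[
\psi(y)=\int e^{-4\pi y\lm}d\rho(\lm),\qquad
\sigma=\sigma(\rho)=\Big(\frac1{\rho(\R)}\int\lm^2d\rho(\lm)\Big)^{1/2}.
\]
For a GAF, $\bar\nu([a,b])=w(b)-w(a)$ with $w=\psi'/(4\pi\psi)$. For a
symmetric GAF with $\sigma>0$, the measure $\bar\nu$ is even, and
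\begin{equation}\label{eq mean}
\bar\nu([a,b])=\begin{cases}w(b)-w(a),&0<a\le b,\\ w(b)+w(|a|),&a\le0\le b,\end{cases}
\qquad w(y)=\frac{\psi'(y)}{4\pi\sqrt{\psi(y)^2-\psi(0)^2}},
\end{equation}
where $w(0)=w(0+)=\sigma$. In particular $\bar\nu(\{0\})=2\sigma$.

The letters $c,C$ denote positive constants which never depend on $T$ and may
change from line to line.

\section{Results and Discussion}

\subsection{Main Theorem}
\begin{note}(concentration function, deviation probability)
Let $d\rho_y=e^{-4\pi y\lm}d\rho$. For $T\ge1$ and a compact interval
$J\subset(-\Delta,\Delta)$, define
\[
Q_y(T)=Q_y(\rho;T)=\sup_{\lm\in\R}\rho_y\big([\lm,\lm+\tfrac1T]\big),
\qquad Q_J(T)=\sup_{y\in J}Q_y(T).
\]
By H\"older's inequality the last supremum is attained at an endpoint of $J$.
Clearly $c/T\le Q_J(T)\le C$, and $Q_J(T)\to0$ if and only if $\rho$ has no
atoms. Put
\[
P_T(Y,\ep)=\Pro\big(|\nu_{f,T}(Y)-\bar\nu(Y)|>\ep\big).
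\]
We say that the zeroes \emph{concentrate exponentially on $Y$} if for each
$\ep>0$ there are $c,C$ with $P_T(Y,\ep)\le Ce^{-cT}$ for all $T\ge1$.
\end{note}

\begin{thm}\label{main}
Let $f$ be a non-degenerate stationary GAF or symmetric GAF in $D_\Delta$, and
let $Y=[a,b]$ with $-\Delta<a<b<\Delta$.

\smallskip\noindent{\rm(i)} If $J\subset(-\Delta,\Delta)$ is a compact
interval containing $Y$ in its interior, then there are $c,C$ such that
\[
P_T(Y,\ep)\le C\exp\Big(-\frac{c\,\ep^4}{Q_J(T)}\Big)
\qquad\text{for all }T\ge1,\ 0<\ep\le1.
\]

\noindent{\rm(ii)} There are $\ep_0,C>0$ such that
\[
P_T(Y,\ep_0)\ge\exp\Big(-\frac{C}{Q_Y(T)}\Big)\qquad\text{for all large }T.
\]

\noindent{\rm(iii)} The zeroes concentrate exponentially on every such $Y$ if
and only if $\rho$ has a density $p$ with
\begin{equation}\label{eq bdd}
e^{4\pi\Delta_1|\lm|}\,p(\lm)\in L^\infty\qquad\text{for every }\Delta_1<\Delta.
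\end{equation}
\end{thm}

\begin{rmk}\textbf{(the limiting measure)}
The limit of $\nu_{f,T}(Y)$ exists a.s.\ and in $L^1$ by the ergodic theorem.
If $\rho$ has no atoms, (i) identifies it as $\bar\nu(Y)$. If $\rho$ has an
atom, then $Q_Y(T)\ge c$, and (ii) shows that the limit is random for
\emph{every} $Y$. Thus Theorem~\ref{main} contains statements (ii) and (iii)
of \cite[Theorem 1]{F1}. For GAFs without symmetry, randomness on every
interval appears in \cite[Theorem 1]{F2}.
\end{rmk}

\begin{rmk}\label{rmk match}\textbf{(the bounds match)}
Suppose that $\rho$ has compact support or, more generally, that outside some
compact set it has a density obeying \eqref{eq bdd}. On the compact set
$\rho$ is arbitrary. Then $Q_J\asymp Q_Y\asymp Q_0$, so for every small
$\ep>0$,
\[
-\log P_T(Y,\ep)\asymp\frac1{\sup_\lm\rho([\lm,\lm+1/T])},\qquad T\to\infty.
\]
In general, fix $y_1\in(b,\Delta)$. H\"older's inequality gives
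$Q_{(1-s)b+sy_1}\le Q_b^{1-s}\psi(y_1)^s$ for $0<s<1$, and similarly at $a$.
Letting $J$ shrink to $Y$, we get for \emph{every} continuous $\rho$ and every
small $\ep$ that
\[
P_T(Y,\ep)=\exp\big(-Q_Y(T)^{-1+o(1)}\big).
\]
We do not claim that the power $\ep^4$ is optimal.
\end{rmk}

\subsection{Real Zeroes}\label{sec real}
For a symmetric GAF it is natural to take $Y=\{0\}$. Assaf, Buckley and
Feldheim \cite{ABF} discovered that an atom at $\pm\sigma$, unlike any other
atom, does not make the variance of the number of real zeroes quadratic. We
show that this frequency is also invisible to large deviations. Let
$\rho^\eta$ be the restriction of $\rho$ to
$\Sigma_\eta=\{\lm:\ ||\lm|-\sigma|\ge\eta\}$.

\begin{thm}\label{thm real}
Let $f$ be a non-degenerate stationary symmetric GAF in $D_\Delta$.

\smallskip\noindent{\rm(i)} For every $\ep>0$ and $d\in(0,\Delta)$ there are
$\eta,c,C>0$ such that
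\[
P_T(\{0\},\ep)\le C\exp\big(-c/Q_d(\rho^\eta;T)\big)\qquad\text{for all }T\ge1.
\]

\noindent{\rm(ii)} For every $\eta>0$ with $\rho^\eta\ne0$ there are
$\ep,C>0$ such that
\[
P_T(\{0\},\ep)\ge\exp\big(-C/Q_0(\rho^\eta;T)\big)\qquad\text{for all large }T.
\]

\noindent{\rm(iii)} Suppose that outside a compact set $\rho$ has a density
which is $O(e^{-\kappa|\lm|})$ for some $\kappa>0$. Then the zeroes concentrate
exponentially on $\{0\}$ if and only if $\rho$ has a locally bounded density on
$\R\setminus\{\pm\sigma\}$.
\end{thm}

The necessity in (iii) was observed in \cite[Proposition 1.1 and
\S1.6]{FFP}. It is conjectured in \cite[\S1.6]{FFP} that real zeroes concentrate
exponentially whenever $\rho$ has a bounded density $p$ and some finite
exponential moment. By (iii), this is true if $p(\lm)\le Ce^{-\kappa|\lm|}$. In
general it is false, and no sub-exponential majorant suffices.

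\begin{prop}\label{prop counter}
Let $f$ be a stationary symmetric GAF whose spectral density $p$ vanishes
outside a set of finite Lebesgue measure. Suppose that $p\ge e^{-o(\lm_n)}$ on
some intervals $[\lm_n,\lm_n+\ell_n]$ with $\ell_n>0$ and $\lm_n\to\infty$. Then for
every $K>0$,
\[
\Pro\big(\nu_{f,T}(\{0\})\ge K\big)=e^{-o(T)}.
\]
\end{prop}

For instance, let $p$ be the indicator of
$\bigcup_{n\ge1}\pm[n,n+e^{-n^2}]$, which is bounded and has all exponential
moments. This example also shows that one cannot take $d=0$ in
Theorem~\ref{thm real}(i). The proposition is proved in
Appendix~\ref{app counter}.

Our upper bounds for real zeroes come from the next result. Its point is that
the part $\rho''$ may be arbitrarily singular.

\begin{thm}\label{thm band}
Let $f$ be a stationary symmetric GAF in $D_\Delta$ with
$\rho=\rho'+\rho''$, where $\rho',\rho''$ are even non-negative measures,
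$\rho'\ne0$ and $\sigma(\rho')>0$. Suppose that
$0\le\beta\le\sigma(\rho')\le\gamma<\infty$, and that $\rho''$ is carried by
$\{\beta\le|\lm|\le\gamma\}$. Then for each $d\in(0,\Delta)$ there are $c,C$
such that for $T\ge1$ and $0<\ep\le1$,
\[
\Pro\big(\nu_{f,T}(\{0\})\notin[2\beta-\ep,\,2\gamma+\ep]\big)
\le C\exp\big(-c\,\ep^4/Q_d(\rho';T)\big).
\]
\end{thm}

It also yields a corrected form of the one-sided conjecture in
\cite[\S1.6]{FFP}.

\begin{cor}
Let $f$ be a stationary symmetric GAF whose spectral measure has a non-zero
absolutely continuous part $\rho_{ac}$. Suppose that on $\{|\lm|>a\}$ the
measure $\rho$ has a density bounded by $Ce^{-\kappa|\lm|}$. Then for every
$b>\max(a,\sigma(\rho_{ac}))$ we have
$\Pro(\nu_{f,T}(\{0\})>2b)\le Ce^{-cT}$.
\end{cor}

\begin{proof}
Let $p$ be the density of $\rho_{ac}$. Apply Theorem~\ref{thm band} with
$d\rho'=\min(p,n)\,d\lm$ for a large $n$, with $\beta=0$,
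$\gamma=\max(a,\sigma(\rho'))<b$, and $4\pi d\le\kappa$.
\end{proof}

\subsection{Logarithmic Integrals}
The following two estimates are used throughout. They are proved in
Appendix~\ref{app log}. We identify $\C$ with $\R^2$.

\begin{lem}\label{lem point}
If $\xi\not\equiv0$ is a Gaussian vector in $\R^2$, with any mean and
covariance, then
\[
\E\exp\Big(\tfrac12\big|\log|\xi|-\tfrac12\log\E|\xi|^2\big|\Big)\le C,
\]
where $C$ is an absolute constant.
\end{lem}

\begin{defin}
Fix $T\ge1$. A centered stationary Gaussian process $Z:\R\to\R^2$,
$Z\not\equiv0$, is \emph{$q$-spread} if $\re Z(0)$ and $\im Z(0)$ are
independent, and each non-zero process among $\re Z,\im Z$, once normalized to
have variance $1$, has spectral mass at most $q$ in every interval of length
$1/T$.
\end{defin}

\begin{prop}\label{prop log}
Let $J$ be a compact interval, and $Z$ a continuous Gaussian field on
$\R\times J$ such that $Z(\cdot+iy)$ is $q$-spread for each $y\in J$. Let $u$ be
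a deterministic continuous function, $k$ a deterministic Borel function with
values in $[-1,1]$, and $\mu$ a finite positive measure on $J$. Then
\[
X=\frac1T\int_J\int_{-1}^{T+1}k(z)\log|Z(z)+u(z)|\,dx\,d\mu(y)
\]
satisfies
$\Pro\big(|X-\E X|>s\,\mu(J)\big)\le2e^{-cs^2/q}$ for $0<s\le1$, where $c$ is an
absolute constant.
\end{prop}

\section{Examples}
In these examples $Y$ is any compact interval of positive length, $\ep$ is
small, and $T\to\infty$.

\subsection{Paley-Wiener, Fock-Bargmann and Exponential Spectrum}
The three models of \cite[\S3]{F1} have, up to scaling, the densities
$\ind_{[-1,1]}$, $e^{-\lm^2}$ and $1/\cosh(\pi\lm)$, the last one with
$\Delta=\frac14$. All obey \eqref{eq bdd}, so $-\log P_T(Y,\ep)\asymp T$. In
the symmetric case the same holds for real zeroes. The sinc kernel of the
first model is not integrable, so it is not covered by
\cite[Theorem 1.1]{BDFZ}.

\subsection{Bessel Kernel}
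Let $p(\lm)=(1-\lm^2)^{-1/2}$ on $(-1,1)$. Then $Q_0(T)\asymp T^{-1/2}$, and
$-\log P_T(Y,\ep)\asymp\sqrt T$. The singularities are away from
$\pm\sigma=\pm1/\sqrt2$, so real zeroes have the speed $\sqrt T$ as well.

\subsection{Cantor Spectrum}
For the centered middle-thirds Cantor measure, Remark~\ref{rmk match} gives
$-\log P_T(Y,\ep)\asymp T^{\log2/\log3}$.

\subsection{An Atom at the Exempt Frequency}
Consider the symmetric GAF with
$\rho=\ind_{[-1,1]}\,d\lm+t(\delta_{1/\sqrt3}+\delta_{-1/\sqrt3})$, where $t>0$
is arbitrary. Here $\sigma=1/\sqrt3$. The limiting mass of every $Y$ is random,
and yet the real zeroes concentrate exponentially.

\section{Proof of Theorem \ref{thm band} - Real Zeroes as a Winding Number}

For $T\ge4$ we fix, here and in the next section, $C^2$ functions $\chi_\pm$,
each first non-decreasing and then non-increasing, such that
\[
\ind_{[1,T-1]}\le\chi_-\le\ind_{[0,T)}\le\chi_+\le\ind_{[-1,T+1]},
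\qquad \|\chi_\pm''\|_\infty+\|\chi_\pm''\|_1\le C.
\]
We shall use Bulinskaya's lemma \cite[Proposition 6.11]{AW}: a $C^1$ process
from an interval to $\R^2$, whose one-point densities are locally uniformly
bounded, a.s.\ has no zeroes.

\subsection{A circularly symmetric noise}
Let $g$ be a symmetric GAF with spectral measure $\rho'$. Write
$\sigma'=\sigma(\rho')$, $\omega=2\pi\sigma'$, $Q=Q_d(\rho';T)$, and
\[
Z_\pm=g\mp ig'/\omega,\qquad G_\pm(z)=e^{\mp i\omega z}Z_\pm(z).
\]
Since $\E g(z)g(w)=\int e^{2\pi i(z-w)\lm}d\rho'$, we have at every point $z$
\[
\E Z_\pm(z)^2=\int\big(1-\lm^2/\sigma'^2\big)\,d\rho'(\lm)=0.
\]
So the laws of $Z_\pm(z)$ and $G_\pm(z)$ are invariant under rotations.
Moreover, $\E|G_\pm(z)|^2=\Psi(\pm y)$, where
\[
\Psi(y)=\int(1+\lm/\sigma')^2e^{-4\pi y(\lm-\sigma')}d\rho'(\lm)>0.
\]
The derivative $\Psi'(0)$ is a multiple of
$\int(\lm+\sigma')(\lm^2-\sigma'^2)\,d\rho'=0$. Therefore
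\begin{equation}\label{eq flat}
\log\Psi(y)=\log\Psi(0)+O(y^2),\qquad|y|\le d/2.
\end{equation}

The process $Z_\pm(\cdot+iy)$ has spectral measure
$\mu=(1\pm\lm/\sigma')^2\rho'_y$. The normalized spectral measures of its real
and imaginary parts add up to $(\mu+\check\mu)/\mu(\R)$, where $\check\mu$ is
the reflection of $\mu$. For $|y|\le d/2$ we have
$\mu\le C(\rho'_d+\rho'_{-d})$ and $\mu(\R)\ge c$. As $\rho'$ is even, it
follows that $Z_\pm(\cdot+iy)$ is $CQ$-spread for these $y$.

\begin{lem}\label{lem wind}
Fix $\tau\ge0$. Let $T\ge4$, $G\in\{G_+,G_-\}$, $\chi\in\{\chi_+,\chi_-\}$, and
let $W$ be a deterministic entire function with
\[
|W(z)|\le T(1+|z|)^2e^{\tau y}\qquad\text{for }y\ge0.
\]
Then $G+W$ a.s.\ has no real zeroes, and its continuous argument $\theta$ on
$\R$ satisfies
\[
\Pro\Big(\frac1T\int\chi\,\theta'\,dx<-\tau-C\delta\Big)\le2e^{-c\delta^4/Q}
\qquad\text{for }T^{-1/4}\le\delta\le\min(1,d/2).
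\]
The constants do not depend on $W$ or $\delta$.
\end{lem}

\begin{proof}
By Bulinskaya's lemma there are a.s.\ no zeroes on the lines $y=0$ and
$y=\delta$. The function $v=\log|G+W|$ is subharmonic, and
$\partial_yv=-\theta'$ on $\R$. Green's formula in $0<y<\delta$, with the
non-negative test function $\chi(x)(\delta-y)$, gives
\begin{equation}\label{eq green}
-\frac\delta T\int\chi\,\theta'\le X:=
\frac1T\int\chi(x)\big[v(x+i\delta)-v(x)\big]dx
+\frac1T\int_0^\delta\!\!\int(\delta-y)\chi''(x)v(z)\,dx\,dy.
\end{equation}
Up to a deterministic term, $v$ equals $\log|Z_\pm+e^{\pm i\omega z}W|$. We
apply Proposition~\ref{prop log}, with $\mu$ consisting of unit masses at the
heights $0$ and $\delta$ and a bounded multiple of Lebesgue measure between
them. It gives $\Pro(X>\E X+C\delta^2)\le2e^{-c\delta^4/Q}$. It remains to show
that $\E X\le\tau\delta+C\delta^2$.

If $\xi$ is rotation invariant, then
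$\E\log|\xi+\zeta|=\E\log\max(|\xi|,|\zeta|)$ for $\zeta\in\C$. Multiplying
$\xi$ by $r>0$ changes this quantity by at most $|\log r|$. Put
$U(\zeta)=\E\log\max(|G(0)|,|\zeta|)$ and $V=U\circ W$. By \eqref{eq flat},
\[
\E v(z)=V(z)+O(\delta^2),\qquad 0\le y\le\delta.
\]
The function $U$ is continuous and subharmonic, and
$U(\zeta)-\log^+|\zeta|$ is bounded. Hence $V$ is continuous and subharmonic,
and
\begin{equation}\label{eq V}
-C\le V(z)\le\tau y+C\log(T+|z|),\qquad y\ge0.
\end{equation}
Subtract from $V-\tau y$ the Poisson integral of $V|_\R$. The result is
subharmonic in the upper half-plane, vanishes on $\R$, and is bounded above by
$o(|z|)$. By the Phragm\'en--Lindel\"of principle it is non-positive, so
\[
V(x+i\delta)\le\tau\delta+\int V(x+s)\,\frac{\delta\,ds}{\pi(s^2+\delta^2)}.
\]
Since $\|\chi(\cdot-s)-\chi\|_1\le C\min(|s|,T)$, \eqref{eq V} gives
\[
\Big|\int\chi(x)\big[V(x+s)-V(x)\big]dx\Big|\le C\min(|s|,T)\log(T+|s|).
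\]
The integral of the right-hand side against the Poisson kernel is at most
$C\log^2T$. By \eqref{eq V} again, the last term in \eqref{eq green} has mean
$O(T^{-1}\log T)$. Altogether,
\[
\E X\le\tau\delta+C\delta^2+CT^{-1}\log^2T\le\tau\delta+C\delta^2,
\]
because $\delta^2\ge T^{-1/2}$.
\end{proof}

\subsection{Conclusion of the proof}
Let $H$ be a GAF independent of $g$, with spectral measure
$4\rho''|_{(0,\infty)}+2\rho''|_{\{0\}}$ (we put $H=0$ if $\rho''=0$). Then
$u=(H+H^*)/2$ is a symmetric GAF with spectral measure $\rho''$, and we may take
$f=g+u$.

Let $\varpi(z)=(1+|z|)^2\max(e^{-2\pi\beta y},e^{-2\pi\gamma y})$ and
$B=\sup_\C|H|/\varpi$. By the sub-mean value inequality on unit discs,
\[
\E B^2\le C\iint\frac{\E|H|^2}{\varpi^2}\,dx\,dy\le C\iint\frac{dx\,dy}{(1+|z|)^4}<\infty.
\]
An a.s.\ finite supremum of a Gaussian field has a Gaussian tail (Fernique's
theorem, see \cite{Bog}), so $\Pro(B>s)\le Ce^{-cs^2}$. Define
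\[
W_+=e^{-i\omega z}H,\qquad W_-=e^{i\omega z}(u+iu'/\omega),\qquad
\tau_+=\omega-2\pi\beta,\qquad\tau_-=2\pi\gamma-\omega.
\]
Then $\tau_\pm\ge0$. Using Cauchy's estimate for $u'$, we get
$|W_\pm|\le CB(1+|z|)^2e^{\tau_\pm y}$ for $y\ge0$. So outside an event of
probability $Ce^{-cT^2}\le Ce^{-c'/Q}$, Lemma~\ref{lem wind} applies to
$G_\pm+W_\pm$ conditionally on $H$. Let $\theta_\pm$ be the arguments of these
two functions, and let $N=T\nu_{f,T}(\{0\})$.

The function $\omega x+\theta_+$ is an argument of $Z_++H$, whose real part on
$\R$ is $f$. On an interval containing $n$ zeroes of $f$, it therefore
increases by at most $\pi(n+1)$. Integrating this over the intervals
$\{\chi_->s\}$, $0<s<1$, we get
\[
\pi(N+1)\ge\int\chi_-\,(\omega+\theta_+')\,dx.
\]
The function $\omega x-\theta_-$ is an argument of $f-if'/\omega$, which has no
real zeroes. It lies in $\frac\pi2+\pi\mathbb Z$ exactly at the zeroes of $f$,
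and there its derivative equals $\omega>0$. So it crosses these levels only
upwards, and on an interval containing $n$ zeroes it increases by at least
$\pi(n-1)$. Hence
\[
\pi(N-1)\le\int\chi_+\,(\omega-\theta_-')\,dx.
\]
By Lemma~\ref{lem wind}, we have $2\beta-C\delta\le N/T\le2\gamma+C\delta$
outside an event of probability $Ce^{-c\delta^4/Q}$. Take $\delta$ to be a small
constant multiple of $\ep$. In the excluded cases $T<4$ and $\delta<T^{-1/4}$,
the ratio $\ep^4/Q$ is bounded because $Q\ge c/T$, and the theorem holds upon
enlarging $C$. \qed

\section{Proof of Theorems \ref{main} and \ref{thm real} - The Speed of Concentration}

\subsection{Upper bounds (statements (i))}
We first check that $f(\cdot+iy)$ is $CQ_J(T)$-spread for $y\in J$. Its real
and imaginary parts at a point are independent, since $\E f(z)^2$ is real. For
a GAF, both have the normalized spectral measure
$(\rho_y+\check\rho_y)/(2\psi(y))$. For a symmetric GAF, their spectral
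measures are $\cosh^2(2\pi\lm y)\,d\rho$ and $\sinh^2(2\pi\lm y)\,d\rho$. With
$y_0=\max_J|y|$ we have
\[
1\le\cosh^2(2\pi\lm y)\le\cosh(4\pi\lm y_0),\qquad
4\pi^2\lm^2\le\frac{\sinh^2(2\pi\lm y)}{y^2}\le\frac{\cosh(4\pi\lm y_0)}{y_0^2}
\quad(y\ne0).
\]
So both normalized measures are at most $C(\rho_{y_0}+\rho_{-y_0})$. This
suffices, because $Q_{-y}=Q_y$ for even $\rho$.

Assume that $f$ is a GAF, or that $0\notin\{a,b\}$. Then $\bar\nu$ has a bounded
density near $a$ and $b$. For small $\delta$, choose $C^2$ functions
$0\le h_-\le\ind_Y\le h_+\le1$ which agree with $\ind_Y$ outside the
$\delta$-neighborhood of $\{a,b\}$ and satisfy $\|h_\pm''\|_1\le C/\delta$. Put
\[
X_\pm=\frac1T\int\chi_\pm(x)h_\pm(y)\,dn_f
=\frac1{2\pi T}\iint(\chi_\pm''h_\pm+\chi_\pm h_\pm'')\log|f|\,dx\,dy.
\]
Then $X_-\le\nu_{f,T}(Y)\le X_+$ and $|\E X_\pm-\bar\nu(Y)|\le C(\delta+1/T)$.
Proposition~\ref{prop log}, with $d\mu=C(h_\pm+|h_\pm''|)\,dy$ and
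$s=\delta^2$, gives
\[
\Pro\big(|X_\pm-\E X_\pm|>C\delta\big)\le2\exp\big(-c\delta^4/Q_J(T)\big).
\]
Take $\delta$ to be a small multiple of $\ep$. As before, we may assume that
$T\ge4$ and $\delta\ge T^{-1/4}$, and Theorem~\ref{main}(i) follows in this
case.

If $f$ is symmetric and $Y=[0,b]$, then
$2\nu_{f,T}(Y)=\nu_{f,T}([-b,b])+\nu_{f,T}(\{0\})$. Let $d$ be the right
endpoint of $J$, so that $Q_{[-d,d]}=Q_d\le Q_J$. The first term was just
treated. The second is covered by Theorem~\ref{thm band} with $\rho''=0$ and
$\beta=\gamma=\sigma$. The case $Y=[a,0]$ is the same. This proves
Theorem~\ref{main}(i).

For Theorem~\ref{thm real}(i) we may assume that $\ep<\min(1,\sigma)$. As
$\eta\downarrow0$, the measures $\rho^\eta$ increase to the restriction of $\rho$
to $\R\setminus\{\pm\sigma\}$. This restriction is non-zero by non-degeneracy,
and removing mass at $\pm\sigma$ does not change $\sigma(\cdot)$. Hence we may
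choose $\eta<\ep/4$ with $\rho^\eta\neq0$ and
$|\sigma(\rho^\eta)-\sigma|<\ep/4$. Now apply Theorem~\ref{thm band} with
$\rho'=\rho^\eta$, $\beta=\sigma-\ep/4$, $\gamma=\sigma+\ep/4$, and $\ep/2$ in
place of $\ep$. \qed

\subsection{The effect of an atom on the mean}
For $\lm\in\R$ and $t\ge0$, let $\bar\nu_t$ be the mean measure corresponding
to $\rho+t\delta_\lm$ in the GAF case, and to
$\rho+\frac t2(\delta_\lm+\delta_{-\lm})$ in the symmetric case.

\begin{lem}\label{lem atom}
Let $f$ be non-degenerate. Suppose that $Y=[a,b]$ with $a<b$, or that $f$ is
symmetric, $Y=\{0\}$ and $|\lm|\ne\sigma$. Then $t\mapsto\bar\nu_t(Y)$ is not
constant.
\end{lem}

\begin{proof}
Normalize $\rho(\R)=1$. Note first that $\bar\nu(Y)>0$. For a GAF this is the
strict convexity of $\log\psi$. For a symmetric GAF it is clear if $0\in Y$. If
$0\notin Y$ and $\bar\nu(Y)=0$, then the real-analytic function
$w=(\operatorname{arccosh}\psi)'/(4\pi)$ is constant on $(0,\Delta)$. This gives
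$\psi(y)=\cosh(4\pi\sigma y)$, so $f$ is degenerate.

Let $w_t$ be the function $w$ of the perturbed measure. As $t\to\infty$,
$w_t(y)$ tends to $-\lm$ for a GAF and to $|\lm|$ for a symmetric GAF. So
$\bar\nu_t(Y)\to0$, and we are done, unless $f$ is symmetric, $a\le0\le b$ and
$\lm\ne0$. In that case take $\lm>0$. By \eqref{eq mean},
\[
w_t(y)=\lm\,\frac{t+\alpha_0}{\sqrt{(t+\alpha_1)(t+\alpha_2)}},
\]
where for $y>0$ and $v=4\pi\lm y$,
\[
\alpha_0=\frac{y\psi'(y)}{v\sinh v},\qquad
\alpha_1=\frac{\psi(y)+1}{\cosh v+1},\qquad
\alpha_2=\frac{\psi(y)-1}{\cosh v-1},
\]
while for $y=0$ we have $\alpha_1=1$ and $\alpha_0=\alpha_2=\sigma^2/\lm^2$.

Suppose that $w_t(b)+w_t(|a|)$ is constant in $t$. The constant must be $2\lm$.
Then $w_t(b)-w_t(|a|)=(w_t(b)^2-w_t(|a|)^2)/(2\lm)$ is rational in $t$, and
hence so are $w_t(b)$ and $w_t(|a|)$. This forces $\alpha_1=\alpha_2$ at both
heights $y=b$ and $y=|a|$.

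At $y=0$, this equality means that $\lm=\sigma$, and then $w_t(0)=\lm$. At
$y>0$ it means that $\psi(y)=\cosh v$, so $\alpha_1=\alpha_2=1$. Writing
$s=4\pi y|\xi|$, we have
\[
\psi(y)=\int\cosh s\,d\rho(\xi),\qquad y\psi'(y)=\int s\sinh s\,d\rho(\xi).
\]
Now $s\sinh s$ is a strictly convex function of $\cosh s$, its derivative with
respect to $\cosh s$ being $1+s\coth s$. Since $s$ is not $\rho$-a.e.\
constant, Jensen's inequality gives $\alpha_0>1$, that is, $w_t(y)>\lm$. So the
sum can equal $2\lm$ only if $a=b=0$ and $\lm=\sigma$, which was excluded.
\end{proof}

\subsection{Lower bounds (statements (ii))}
We treat the two theorems together. For Theorem~\ref{main}, put $\Sigma=\R$ and
$Q=Q_Y(T)$. For Theorem~\ref{thm real}, put $Y=\{0\}$, $\Sigma=\Sigma_\eta$ and
$Q=Q_0(\rho^\eta;T)$. Fix $J=[-d,d]\subset(-\Delta,\Delta)$ containing $Y$ in
its interior.

We call an entire function $\phi$ a \emph{$(\lm,\kappa)$-wave} if
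\[
|\phi(z)e^{-2\pi i\lm z}-1|\le\kappa\qquad\text{on }[-1,T+2]\times J.
\]
For $A\in\C$ let $u_A=A\phi$ in the GAF case, and $u_A=A\phi+(A\phi)^*$ in the
symmetric case. We shall restrict the amplitude by
\begin{equation}\label{eq amp}
|A|\,e^{-2\pi\lm y}\le M\qquad\text{for all }y\in Y.
\end{equation}
The argument rests on two claims.

\begin{claim}[high frequencies]\label{clm high}
There are $\Lambda,M$ with the following property. If $T\ge4$, $|\lm|>\Lambda$
and $\phi$ is a $(\lm,\frac1{10})$-wave, then for some $A$ obeying
\eqref{eq amp},
\[
\Pro\big(\nu_{f+u_A,T}(Y)>\bar\nu(Y)+1\big)\ge\tfrac12.
\]
\end{claim}

\begin{claim}[bounded frequencies]\label{clm low}
For each $\Lambda$ there are $M,\kappa,\ep,c,T_0>0$ with the following
property. If $T\ge T_0$, $\lm\in\Sigma\cap[-\Lambda,\Lambda]$ and $\phi$ is a
$(\lm,\kappa)$-wave, then for some $A$ obeying \eqref{eq amp},
\[
\Pro\big(|\nu_{f+u_A,T}(Y)-\bar\nu(Y)|>\ep\big)\ge c.
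\]
\end{claim}

Together they show that the conclusion of Claim~\ref{clm low} holds for all
$\lm\in\Sigma$, with one choice of $M,\kappa,\ep,c,T_0$. Fix a small
$\kappa'>0$. Subdividing an interval which nearly attains the supremum defining
$Q$, we find $y_*\in Y$, an interval $I$ of length at most $\kappa'/T$, and a point
$\lm\in I\cap\Sigma$, such that $\rho_{y_*}(I)\ge\kappa'Q/4$. If $\kappa'$ is
small enough in terms of $\kappa$ and $d$, then
\begin{equation}\label{eq phi}
\phi(z)=\frac1{\rho(I)}\int_Ie^{2\pi i\xi z}\,d\rho(\xi)
\end{equation}
is a $(\lm,\kappa)$-wave. Take $A$ as in the claims. Since
$\rho_{y_*}(I)\le Ce^{-4\pi\lm y_*}\rho(I)$, condition \eqref{eq amp} gives
$|A|^2/\rho(I)\le C/Q$.

We have $u_A(z)=\int e^{2\pi i\xi z}\varphi(\xi)\,d\rho(\xi)$, with
$\varphi=A\ind_I/\rho(I)$ in the GAF case and
$\varphi=(A\ind_I+\bar A\ind_{-I})/\rho(I)$ in the symmetric case. By the
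Cameron--Martin theorem \cite{Bog}, the law of $f+u_A$ has a density with
respect to the law of $f$. The second moment of this density is
$\exp(2\|\varphi\|^2_{L^2_\rho})$ in the first case and
$\exp(\|\varphi\|^2_{L^2_\rho})$ in the second, so it is at most
$\exp(4|A|^2/\rho(I))$. By the Cauchy--Schwarz inequality,
\[
c^2\le\Pro\big(|\nu_{f+u_A,T}(Y)-\bar\nu(Y)|>\ep\big)^2\le P_T(Y,\ep)\,e^{C/Q}.
\]
As $Q$ is bounded, this proves statement (ii) of both theorems. We turn to the
claims.

\begin{proof}[Proof of Claim \ref{clm high}]
Let first $Y=\{0\}$. Choose $M$ with $\Pro(|f(0)|\ge M)\le\frac18$, and let
$A=M$. At the points $x_j=j/(2|\lm|)\in[0,T]$ we have $(-1)^ju_A(x_j)\ge M$. So
each of the $\lfloor2|\lm|T\rfloor$ gaps between them is free of zeroes of
$f+u_A$ with probability at most $\frac14$. By Markov's inequality, with
probability at least $\frac12$ at least half of the gaps contain a zero. This
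suffices if $\Lambda$ is large.

Now let $a<b$. For a GAF assume that $\lm>0$, and put $b'=b$. For a symmetric
GAF assume that $|a|\ge|b|$, so that $a<0$, and put $b'=\min(b,a/2)$. The
remaining cases are obtained by reversing the $y$-axis. Let
$A=Me^{2\pi|\lm|a}$, with $M>1$ to be chosen. Then \eqref{eq amp} holds. For
large $|\lm|$,
\[
\tfrac12\le\frac{|u_A(z)|}{Me^{-2\pi|\lm|(y-a)}}\le2
\qquad\text{on }[0,T]\times[a,b'].
\]
Indeed, in the symmetric case the ratio of the smaller summand of $u_A$ to the
larger one is at most $2e^{2\pi|\lm|a}$ there. Put
$m(y)=\log^+\big(Me^{-2\pi|\lm|(y-a)}\big)$. Since
$\E|f+u_A|^2=\psi+|u_A|^2$, Lemma~\ref{lem point} gives
\begin{equation}\label{eq profile}
\E\big|\log|f(z)+u_A(z)|-m(y)\big|\le C\qquad\text{on }[0,T]\times[a,b'],
\end{equation}
with $C$ independent of $M$ and $\lm$.

Let $\ell=\log M/(2\pi|\lm|)$, and assume that $|\lm|$ is so large that
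$\ell\le(b'-a)/2$. Let $h$ be the piecewise linear function which is supported
on $[a,b']$ and has its single peak $h(a+\ell)=1$. The measure $h''$ consists of
atoms at $a$, $a+\ell$ and $b'$. The first has mass $1/\ell$, and $m$ vanishes at
the other two. The total variation of $\Lap(\chi_-h)$ is at most $CT/\ell$.
Using $\int\chi_-''=0$ and \eqref{eq profile}, we obtain
\[
2\pi T\,\nu_{f+u_A,T}(Y)\ge\int\log|f+u_A|\;d\Lap(\chi_-h)
=\frac{\log M}{\ell}\int\chi_-\,dx+\mathcal E,
\qquad\E|\mathcal E|\le\frac{C_1T}\ell,
\]
where $C_1$ is independent of $M$ and $\lm$. Choose $\log M=8C_1$. Since
$\int\chi_-\ge T/2$, with probability at least $\frac12$ the right-hand side is
at least $T\log M/(4\ell)$, that is, $\nu_{f+u_A,T}(Y)\ge|\lm|/4$. It remains to
take $\Lambda$ large.
\end{proof}

\begin{proof}[Proof of Claim \ref{clm low}]
Consider entire functions $u$, with $u=u^*$ in the symmetric case, and equip
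them with the uniform norm on $R=[-1,2]\times J$. Put
$\mathcal N(u)=\E\,n_{f+u}([0,1)\times Y)$. Testing $n_{f+u}$ against a fixed
bump function gives
$n_{f+u}([0,1]\times Y)\le C\iint_R\big|\log|f+u|\big|$. So by
Lemma~\ref{lem point},
\begin{equation}\label{eq L2}
\E\,n_{f+u}([0,1]\times Y)^2\text{ is bounded on bounded sets of }u.
\end{equation}
Fix $u$. By Bulinskaya's lemma, $f+u$ a.s.\ has no zeroes on the boundary of
$[0,1]\times Y$, except, in the symmetric case, for simple real zeroes in
$(0,1)$. Such zeroes stay real under small symmetric perturbations. By
Rouch\'e's theorem and \eqref{eq L2}, $\mathcal N$ is therefore continuous.

Let $v_{A,\lm}$ be the function $u_A$ built from the exact wave
$\phi=e^{2\pi i\lm z}$, and set
\[
\mathcal M(r,\lm)=\frac1{2\pi}\int_0^{2\pi}\mathcal N(v_{re^{i\theta},\lm})\,d\theta.
\]
This is a continuous function of $(r,\lm)$. Let $A$ be a complex Gaussian
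variable independent of $f$, with variance $t$ in the GAF case and $t/2$ in the
symmetric case. Then $f+v_{A,\lm}$ has the spectral measure considered in
Lemma~\ref{lem atom}, so $\bar\nu_t(Y)=\E\,\mathcal M(|A|,\lm)$. By that lemma,
for each $\lm\in\Sigma$ there is an $r$ with $\mathcal M(r,\lm)\ne\bar\nu(Y)$. By
compactness, there are $r_0,\ep>0$ such that for each
$\lm\in\Sigma\cap[-\Lambda,\Lambda]$ some $r\le r_0$ satisfies
\[
|\mathcal M(r,\lm)-\bar\nu(Y)|\ge4\ep.
\]

Let $|A|=r$, so that \eqref{eq amp} holds with $M=r_0e^{2\pi\Lambda d}$. For each
integer $0\le j\le T$, the function $u_A(j+\cdot)$ is within $C\kappa$ of
$v_{Ae^{2\pi i\lm j},\lm}$ on $R$. The latter functions lie in a fixed compact
set. So if $\kappa$ is small enough, the two values of $\mathcal N$ differ by at
most $\ep$. Sum over $j$, using the stationarity of $f$, and average over the
argument of $A$. This gives
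\[
\Big|\frac1{2\pi}\int_0^{2\pi}\E\,\nu_{f+u_{re^{i\theta}},T}(Y)\,d\theta
-\mathcal M(r,\lm)\Big|\le\ep+\frac CT.
\]
Hence for large $T$ there is an $A$ for which $X=\nu_{f+u_A,T}(Y)-\bar\nu(Y)$
satisfies $\E|X|\ge2\ep$. By \eqref{eq L2} we have $\E X^2\le C$, and therefore
$\Pro(|X|>\ep)\ge\ep^2/C$.
\end{proof}

\subsection{Exponential concentration (statements (iii))}
A measure gives mass $O(1/T)$ to all intervals of length $1/T$ if and only if it
has a bounded density. So \eqref{eq bdd} is equivalent to $Q_J(T)=O(1/T)$ for
all $J$, and Theorem~\ref{main}(iii) follows from (i) and (ii).

In Theorem~\ref{thm real}(iii), exponential concentration and (ii) imply that
every $\rho^\eta$ has a bounded density. Conversely, suppose that the density is
locally bounded off $\pm\sigma$, and take $4\pi d\le\kappa$. Then
$Q_d(\rho^\eta;T)=O(1/T)$ for every $\eta$, and (i) applies. \qed

\appendix

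\section{Thin Spikes in the Spectrum (proof of Proposition \ref{prop counter})}\label{app counter}

We make $f$ small on a short part of $[0,T]$, and plant a fast wave there.
Normalize $\rho(\R)=1$, and let $L$ be the Lebesgue measure of $\{p>0\}$. We may
assume that $p\ge\tau_n^2$ on the $n$-th interval, where $\tau_n\to0$ and
$\log(1/\tau_n)=o(\lm_n)$. Fix a large $n$, and write $\lm=\lm_n$,
$\tau=\tau_n$, $x_j=j/(2\lm)$.

The stationary sequence $f(x_j)$ has a spectral density $\tilde p$ on
$\R/\mathbb Z$. It has integral $1$ and vanishes outside a set of measure at most
$\alpha=L/(2\lm)$. Let $\Gamma_m$ be the covariance matrix of
$(f(x_j))_{0\le j<m}$, and let $t=\alpha/\tau^3$. Szeg\H o's limit theorem
\cite{GS} and Jensen's inequality give
\[
\lim_{m\to\infty}\frac1m\log\det(\mathrm{Id}+2t\Gamma_m)
=\int_0^1\log(1+2t\tilde p)\le\alpha\log(1+2\tau^{-3}).
\]
Let $S(f)=\sum_{j<m}f(x_j)^2$, so that
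$\E e^{-tS(f)}=\det(\mathrm{Id}+2t\Gamma_m)^{-1/2}$. As $\tau$ is small, for
large $m$ we get
\[
\Pro\big(S(f)\le m\tau^2\big)\ge\E e^{-tS(f)}-e^{-m\alpha/\tau}
\ge\exp\big(-4m\alpha\log(1/\tau)\big).
\]

Let $I=[\lm,\lm+\lm/(3m)]$. For large $m$ we have $\rho(I)\ge\tau^2\lm/(3m)$.
Define $\phi$ by \eqref{eq phi}, and put $u=4\tau(\phi+\phi^*)$. Then
$(-1)^ju(x_j)\ge8\tau\cos\frac\pi3=4\tau$ for $0\le j<m$. The squared
Cameron--Martin norm of $u$ is at most $64\tau^2/\rho(I)\le192m/\lm$. Shifting
a symmetric set by $u$ multiplies its Gaussian measure by at least
$e^{-\|u\|^2/2}$, by the Cameron--Martin formula and Jensen's inequality. Hence
\[
\Pro\big(S(f-u)\le m\tau^2\big)\ge\exp\Big(-\frac m\lm\big(96+2L\log(1/\tau)\big)\Big).
\]
On this event $(-1)^jf(x_j)>0$ for all but at most $m/16$ of the indices $j<m$.
So $f$ has at least $m-1-m/8\ge m/2$ zeroes in $[0,m/(2\lm))$. Take
$m=\lceil2KT\rceil$. If $\lm\ge2K$, this interval lies in $[0,T)$ for large $T$,
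and therefore
\[
\limsup_{T\to\infty}\Big(-\frac1T\log\Pro\big(\nu_{f,T}(\{0\})\ge K\big)\Big)
\le\frac{2K\big(96+2L\log(1/\tau_n)\big)}{\lm_n}.
\]
The right-hand side tends to $0$ as $n\to\infty$. \qed

\section{Exponential Moments of Logarithmic Integrals - Decoupling}\label{app log}

\begin{proof}[Proof of Lemma \ref{lem point}]
By scaling, assume that $\E|\xi|^2=1$. Then $\E|\xi|^{1/2}\le1$, and one
coordinate of $\xi$ has second moment at least $\frac12$. A real Gaussian
variable with second moment $1$ has either variance at least $\frac14$, or mean
at least $\frac12$ in absolute value. In both cases its density on
$[-\frac14,\frac14]$ is bounded by an absolute constant. So
$\Pro(|\xi|<s)\le Cs$, and $\E|\xi|^{-1/2}\le C$.
\end{proof}

We need the following form of the Brascamp--Lieb inequality, due to Chen,
Dafnis and Paouris \cite[Theorem 1(i)]{CDP}. An earlier inequality of this kind,
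for stationary processes, is in \cite{KLS}.

\begin{known}[decoupling]
Let $\xi_1,\dots,\xi_n$ be jointly Gaussian vectors, each of which is standard.
If their joint covariance matrix is at most $r\cdot\mathrm{Id}$, then for all
measurable $F_j\ge0$,
\[
\E\prod_jF_j(\xi_j)\le\prod_j\big(\E F_j(\xi_j)^r\big)^{1/r}.
\]
\end{known}

\begin{proof}[Proof of Proposition \ref{prop log}]
Fix $y\in J$, and let $L=T+2$ and
\[
\Theta(x)=k(z)\big(\log|Z(z)+u(z)|-\E\log|Z(z)+u(z)|\big),\qquad z=x+iy.
\]
This variable is centered, and $\E e^{|\Theta(x)|/2}\le C$ by
Lemma~\ref{lem point}. Hence
\begin{equation}\label{eq one}
\E e^{t\Theta(x)}\le e^{Ct^2},\qquad|t|\le\tfrac14.
\end{equation}

For $v\in[0,1]$ consider the points $x_j=-1+(j+v)L/n$, $0\le j<n$. Let $Z_1$ be
one of the non-zero coordinates of $Z(\cdot+iy)$, normalized to have variance
$1$, and let $\mu_1$ be its spectral measure. For a real unit vector $(c_j)$ put
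$P(\theta)=\sum_jc_je^{2\pi ij\theta}$. Then
\[
\E\Big(\sum_jc_jZ_1(x_j)\Big)^2=\int|P(\lm L/n)|^2\,d\mu_1(\lm).
\]
Split $[-\frac12,\frac12]$ into $n$ equal intervals $I_l$. Since
$\max_{I_l}|P|^2\le n\int_{I_l}|P|^2+2\int_{I_l}|PP'|$, Parseval's identity gives
\[
\sum_l\max_{I_l}|P|^2\le(1+4\pi)n\le14n.
\]
Each $I_l$ corresponds to a $\lm$-interval of length $1/L$, whose $\mu_1$-mass
is at most $q$. On the remaining set $\{|\lm|>n/(2L)\}$ we have $|P|^2\le n$, and
its mass is at most $q$ if $n$ is large. So for large $n$ the covariance matrix
of $(Z_1(x_j))_j$ is at most $15nq\cdot\mathrm{Id}$.

Let $\xi_j$ be the vector of normalized non-zero coordinates of $Z(x_j+iy)$. It
is standard Gaussian, and the joint covariance matrix of the $\xi_j$ is at most
$30nq\cdot\mathrm{Id}$. By decoupling and \eqref{eq one}, for $|t|\le1/120$,
\[
\E\exp\Big(\frac t{nq}\sum_j\Theta(x_j)\Big)
\le\prod_j\big(\E e^{30t\Theta(x_j)}\big)^{1/(30nq)}\le e^{Ct^2/q}.
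\]
The average of $\frac1n\sum_j\Theta(x_j)$ over $v\in[0,1]$ is
$\frac1L\int_{-1}^{T+1}\Theta$. Applying Jensen's inequality, first in $v$ and then
in $y$, we conclude that
\[
\E\exp\Big(\frac tq\cdot\frac{T(X-\E X)}{L\,\mu(J)}\Big)\le e^{Ct^2/q},
\qquad|t|\le\tfrac1{120}.
\]
Since $T/L\ge\frac13$, Markov's inequality with $t=\pm c's$, for a small absolute
constant $c'$, completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFH} Q. Ai, X. Fang and S. Hou, \emph{Hardy--Szeg\H o point processes:
large deviations and strong Szeg\H o asymptotics}, arXiv:2608.17509.

\bibitem{ABF} E. Assaf, J. Buckley and N. Feldheim, \emph{An asymptotic formula
for the variance of the number of zeroes of a stationary Gaussian process},
arXiv:2101.04052.

\bibitem{AW} J.-M. Aza\"is and M. Wschebor, \emph{Level Sets and Extrema of
Random Processes and Fields}, Wiley, 2009.

\bibitem{BDFZ} R. Basu, A. Dembo, N. Feldheim and O. Zeitouni,
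\emph{Exponential concentration for zeroes of stationary Gaussian processes},
Int. Math. Res. Not. IMRN 2020, no. 23, 9769--9796.

\bibitem{Bog} V. I. Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., 1998.

\bibitem{CDP} W.-K. Chen, N. Dafnis and G. Paouris, \emph{Improved H\"older and
reverse H\"older inequalities for Gaussian random vectors}, Adv. Math. 280
(2015); arXiv:1306.2410.

\bibitem{EN} A. Eremenko and D. Novikov, \emph{Oscillation of Fourier integrals
with a spectral gap}, J. Math. Pures Appl. 83 (2004).

\bibitem{F1} N. Feldheim, \emph{Zeroes of Gaussian analytic functions with
translation-invariant distribution}, Israel J. Math. 195 (2013);
arXiv:1105.3929.

\bibitem{F2} N. Feldheim, \emph{Variance of the number of zeroes of
shift-invariant Gaussian analytic functions}, Israel J. Math. 227 (2018);
arXiv:1309.2111.

\bibitem{FFP} N. Feldheim, O. Feldheim and L. Priya, \emph{A sharp transition
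in zero overcrowding and undercrowding probabilities for stationary Gaussian
processes}, arXiv:2303.14808.

\bibitem{GS} U. Grenander and G. Szeg\H o, \emph{Toeplitz Forms and Their
Applications}, Univ. of California Press, 1958.

\bibitem{KLS} A. Klein, L. J. Landau and D. S. Shucker, \emph{Decoupling
inequalities for stationary Gaussian processes}, Ann. Probab. 10 (1982).

\bibitem{PW} R. Paley and N. Wiener, \emph{Fourier Transforms in the Complex
Domain}, Amer. Math. Soc., 1934.

\bibitem{Ts} B. Tsirelson, \emph{Gaussian measures}, lecture notes, Tel Aviv
University, 2010, Section 2.

\end{thebibliography}

\end{document}
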